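\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The $5\times 5$ minors do not bound the matroidal rank]{The $5\times 5$ minors of a tropical matrix\\ do not bound its matroidal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The matroidal rank of a real matrix is the least rank of a tropical linear space, realizable or not, that contains its columns. For every $k$ we construct a matrix whose rows lie in a tropical linear space of rank $4$ and whose columns lie in none of rank at most $k$. In particular, tropical rank does not bound matroidal rank. We then give explicit $n\times n$ matrices of tropical rank at most $r$ whose matroidal rank grows at least like $(\log n)^{\lfloor (r-1)/3\rfloor}$. In contrast, a bound does exist once the number of distinct entries is fixed.
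\end{abstract}

\maketitle

\section{Introduction}

Over the tropical semiring $(\R,\oplus,\odot)$, where
$$x\oplus y=\min(x,y)\qquad\text{and}\qquad x\odot y=x+y,$$
the classical definitions of the rank of a matrix $A\in\R^{d\times n}$ stop being equivalent. Develin, Santos, and Sturmfels \cite{DSS} compared several of them. The \emph{tropical rank} of $A$ is the size of its largest tropically nonsingular square submatrix. It exceeds by one the dimension of the tropical polytope spanned by the columns in $\TP^{d-1}$. The \emph{Kapranov rank} is the least dimension of a linear space over a field of power series whose tropicalization contains the columns.

Tropical geometry also has linear spaces of its own. They are given by valuated matroids \cite{DressWenzel,Speyer}, and they need not be tropicalizations. The least rank of such a space containing the columns of $A$ is the \emph{matroidal rank} of $A$, in the terminology of Baker, Solomon, and Zhang \cite{BSZ}. It involves no field, and
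\begin{equation}\label{eq:ranks}
\textup{Tropical rank}(A)\leq\textup{Matroidal rank}(A)\leq\textup{Kapranov rank}(A).
\end{equation}

The two outer ranks are compared by asking when minors form a tropical basis. This was settled in three steps, by Develin, Santos, and Sturmfels, by Chan, Jensen, and Rubei, and by Shitov.

\begin{theorem}[\cite{DSS,CJR,ShitovBasis}]\label{thm:known}
Let $1\le r<\min(d,n)$. Every $d\times n$ matrix of tropical rank at most $r$ has Kapranov rank at most $r$ if and only if $r\leq 2$, or $r=\min(d,n)-1$, or $r=3$ and $\min(d,n)\leq 6$.
\end{theorem}

Outside this range, one wants to know how badly the minors fail and why. The first example, in \cite{DSS}, comes from the Fano plane. Its columns do lie in a tropical linear space of the expected rank, but that space cannot be realized in characteristic zero. Chan, Jensen, and Rubei \cite{CJR} raised the possibility of obstructions that do not come from nonrepresentable matroids, and Shitov found one in a $6\times 6$ matrix of tropical rank $4$ and Kapranov rank $5$; see \cite[Example~1.8]{ShitovBasis}.

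As for the size of the gap, Kim and Roush \cite{KimRoush} answered a question in \cite[Section~8]{DSS} by showing that no function of the tropical rank bounds the Kapranov rank. Their proof, like the later separation in \cite{ShitovSeparation}, counts the parameters available to a matrix of low rank over a field. It therefore says nothing about tropical linear spaces that are not realizable. One could still hope that minors measure tropical linear dimension up to a bounded error, and that the unbounded part of the gap is entirely a matter of realizability.

\begin{question}\label{q:main}
Is the matroidal rank of $A$ bounded by a function of the tropical rank of $A$? Is it at least bounded by a function of the matroidal rank of the transpose of $A$?
\end{question}

We answer both parts in the negative.

Section~\ref{sec:def} collects the definitions and three lemmas on valuated matroids. In Section~\ref{sec:few} we show that no counterexample can be found among incidence matrices of matroids, or among any matrices with few distinct entries.

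\begin{theorem}\label{thm:few}
The matroidal rank of a matrix of tropical rank $r$ with $q$ distinct entries is bounded by a function of $r$ and $q$. If $q=2$, it is less than $2^{r+1}$.
\end{theorem}

Section~\ref{sec:four} contains the proof of the main result.

\begin{theorem}\label{thm:main}
For every $k$ there is an integer matrix whose rows lie in a tropical linear space of rank $4$ and whose columns lie in no tropical linear space of rank at most $k$.
\end{theorem}

All $5\times5$ submatrices of such a matrix are tropically singular, by \eqref{eq:ranks} applied to the transpose. Thus the first inequality in \eqref{eq:ranks} already has an unbounded gap, and the equality of row rank and column rank has no approximate version for tropical linear spaces.

The matrices of Theorem~\ref{thm:main} are very large. In Section~\ref{sec:r} we use a second construction to obtain quantitative bounds in terms of the tropical rank.

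\begin{theorem}\label{thm:growth}
Let $s,D\geq 1$ and $n=(D\,2^{D-1})^s$. There is an explicit $n\times n$ integer matrix of tropical rank at most $3s+1$ and matroidal rank at least $(D/4)^s$.
\end{theorem}

Since $\log_2 n\leq 2sD$, this matroidal rank is at least $\bigl(\frac{\log_2 n}{8s}\bigr)^s$. For $D=8$ it is at least $n^{1/10}$, while the tropical rank is $O(\log n)$. For $s=1$ and $D\geq3$ the tropical rank is exactly $4$ (Example~\ref{ex:four}), which gives the following.

\begin{corollary}
For every $k$ there is a three-dimensional tropical polytope that is contained in no tropical linear space of dimension at most $k$.
\end{corollary}

Both lower bounds use the same principle. A tropical linear space assigns a matroid to every point of the ambient space, and along suitable paths these matroids can only degenerate. Each of them alone could have small rank. We prescribe their flats so that a bounded number of degenerations is not enough.

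For zero-nonzero patterns, matroidal rank was introduced by Deaett \cite{Deaett}, who gave a pattern of rank $5$ whose transpose has rank $4$. Deaett and Grace \cite{DeaettGrace} traced this to the fact, due to Cheung \cite{Cheung}, that the V\'amos matroid has no adjoint. Adjoints of valuated matroids are studied by Wang \cite{Wang}. In this language, Theorem~\ref{thm:few} says that the lack of an adjoint costs a bounded amount of rank for matroids, and Theorem~\ref{thm:main} says that the cost is unbounded for valuated matroids. Two of our methods are borrowed. The proof of Theorem~\ref{thm:few} uses Dilworth's embedding of a finite lattice into a geometric lattice \cite[Chapter~14]{CrawleyDilworth}. The proof of Theorem~\ref{thm:growth} is modeled on lower bounds for dynamic data structures, namely the chronogram method of Fredman and Saks \cite{FredmanSaks} and the binary time tree of P\u{a}tra\c{s}cu and Demaine \cite{PatrascuDemaine}.

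We have no upper bound matching Theorem~\ref{thm:growth}. The examples of Kim and Roush have Kapranov rank at least of order $\sqrt n$, and it would be interesting to know whether matroidal rank grows more slowly.

\begin{question}
For fixed $r$, is the matroidal rank of an $n\times n$ matrix of tropical rank $r$ at most $n^{o(1)}$? Is it $O(\log n)$ when $r=4$?
\end{question}

\section{Definitions and notation}\label{sec:def}

Our references are \cite{Oxley} for matroids and \cite{Murota,Speyer} for valuated matroids. We write $X+i$ and $X-i$ for adding and removing an element, $\one_X$ for the indicator vector of $X$, and $x(X)$ for $\sum_{i\in X}x_i$. If $P$ is a statement, $[P]$ is $1$ when $P$ is true and $0$ otherwise. Vectors are compared coordinatewise. A set function $f$ is \emph{monotone} if $f(Y)\leq f(X)$ whenever $Y\subseteq X$.

A square matrix $(a_{ij})$ is \emph{nonsingular} if the minimum of $\sum_i a_{i\pi(i)}$ over all permutations $\pi$ is attained only once. Let $K$ be the field of series in $t$ with complex coefficients and a well-ordered set of real exponents. A \emph{lift} of $A$ is a matrix over $K$ whose entries have the entries of $A$ as their lowest exponents. The Kapranov rank of $A$ is the least rank of a lift.

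\begin{definition}
A \emph{valuated matroid} of rank $k$ on a finite set $E$ is a function $\mu:\binom Ek\to\R\cup\{\infty\}$, not identically $\infty$, with the following exchange property. For all $B,B'\in\binom Ek$ and $i\in B'\setminus B$ there is $j\in B\setminus B'$ with
\begin{equation}\label{eq:exchange}
\mu(B+i-j)+\mu(B'-i+j)\leq \mu(B)+\mu(B').
\end{equation}
The \emph{tropical linear space} $L(\mu)$, of \emph{rank} $k$, is the set of $y\in\R^E$ such that for every $C\in\binom E{k+1}$ the minimum
$$\min_{i\in C}\bigl(\mu(C-i)+y_i\bigr)$$
is attained at least twice. The \emph{matroidal rank} of a real matrix with rows indexed by $E$ is the least rank of a tropical linear space in $\R^E$ containing all of its columns.
\end{definition}

In \cite{BSZ} the roles of rows and columns are reversed. The set $L(\mu)$ is closed under tropical linear combinations and has dimension at most $k$. With \cite[Theorem~4.2]{DSS}, this gives the first inequality in \eqref{eq:ranks}. The second holds because the tropicalization of a $k$-dimensional subspace of $K^E$ is a tropical linear space of rank $k$.

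A real-valued function $\mu$ on $\binom Ek$ is a valuated matroid if and only if it satisfies the \emph{three-term relations} \cite[Section~2]{Speyer}. These say that for every $(k-2)$-set $S$ and every four elements outside $S$, the minimum of $\mu(S\cup I)+\mu(S\cup J)$, over the three ways to split the four elements into pairs $I$ and $J$, is attained at least twice. We will check them through the four-point condition for trees, in the following form. Call a real function $u$ on unordered pairs \emph{ultrametric} if the minimum of $u(i,j)$, $u(i,l)$, $u(j,l)$ is attained at least twice for all distinct $i,j,l$.

\begin{lemma}\label{lem:ultra}
Let $\mu:\binom Ek\to\R$. Suppose that for every $(k-2)$-set $S$ there are a function $g$ and an ultrametric function $u$ on $E\setminus S$ with
$$\mu(S+i+j)=g(i)+g(j)+u(i,j).$$
Then $\mu$ is a valuated matroid.
\end{lemma}

\begin{proof}
The function $g$ contributes equally to the three terms of a relation. Name the four elements $1,2,3,4$ so that $u(1,2)$ is the largest of the six values of $u$. Then $u(1,3)=u(2,3)$ and $u(1,4)=u(2,4)$, so $u$ contributes $u(1,3)+u(1,4)$ to two of the terms. Its contribution $u(1,2)+u(3,4)$ to the third is no smaller, since $u(1,2)$ is at least the maximum and $u(3,4)$ at least the minimum of $u(1,3)$ and $u(1,4)$.
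\end{proof}

Fix a valuated matroid $\mu$ of rank $k$. For every $x\in\R^E$, whether or not it lies in $L(\mu)$, the sets $B$ minimizing $\mu(B)-x(B)$ are the bases of a matroid $M_x$ of rank $k$, the \emph{initial matroid} at $x$. We denote its rank function by $\rk_x$. Our lower bounds use only two facts about these matroids. Both are standard in substance, and we include the short proofs.

\begin{lemma}\label{lem:flat}
Let $x\in\R^E$ and $F\subseteq E$, and suppose $x+\one_F\in L(\mu)$. Then $\rk_x(Z+i)>\rk_x(Z)$ for all $Z\subseteq F$ and $i\notin F$.
\end{lemma}

\begin{proof}
Let $y=x+\one_F$, and let $B$ be a basis of $M_x$ with $|B\cap Z|=\rk_x(Z)$. If $i\in B$ we are done. Otherwise put $C=B+i$. For $j\in C$,
$$\mu(C-j)+y_j=\bigl(\mu(C-j)-x(C-j)\bigr)+[j\in F]+x(C).$$
At $j=i$ each of the first two summands takes its least possible value. As $y\in L(\mu)$, the same happens at some $j\neq i$. Then $j\notin F$, and $C-j$ is a basis of $M_x$ meeting $Z+i$ in $\rk_x(Z)+1$ elements.
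\end{proof}

\begin{lemma}\label{lem:quotient}
Suppose that $x\leq x'$ and that $x$ and $x'$ agree on $S\subseteq E$. Then $\rk_x-\rk_{x'}$ is monotone, and hence nonnegative, on the subsets of $S$.
\end{lemma}

\begin{proof}
Let $Y\subseteq S$ and $i\in S\setminus Y$. Choose a basis $B$ of $M_x$ with $|B\cap Y|=\rk_x(Y)$ and a basis $B'$ of $M_{x'}$ with $|B'\cap(Y+i)|=\rk_{x'}(Y+i)$.

If $i\in B'\setminus B$, take $j$ as in \eqref{eq:exchange} and put $C=B+i-j$ and $C'=B'-i+j$. Since $x_i=x'_i$ and $x_j\leq x'_j$, we have $x(C)+x'(C')\geq x(B)+x'(B')$. Together with \eqref{eq:exchange}, this forces $C$ to be a basis of $M_x$ and $C'$ to be a basis of $M_{x'}$. If $i\notin B'\setminus B$, put $C=B$ and $C'=B'$.

In both cases $\one_C+\one_{C'}=\one_B+\one_{B'}$, and $i\in B'$ implies $i\in C$. Therefore
\begin{align*}
\rk_x(Y+i)+\rk_{x'}(Y)&\geq |C\cap (Y+i)|+|C'\cap Y|\\
&\geq |B\cap Y|+|B'\cap(Y+i)|\\
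&=\rk_x(Y)+\rk_{x'}(Y+i).\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $\mu=0$ on the pairs of $\{1,2,3\}$, so that $L(\mu)$ is a tropical line in $\TP^2$. At $x=(0,0,0)$ every pair is a basis. At $x'=(0,0,1)$ the elements $1$ and $2$ have become parallel. The function $\rk_x-\rk_{x'}$ is $1$ on $S=\{1,2\}$ and $0$ on its proper subsets. In general, Lemma~\ref{lem:quotient} says that the matroid on $S$ cannot change between $x$ and $x'$ unless its rank drops.
\end{example}

\section{The case of few distinct entries}\label{sec:few}

In this section we prove Theorem~\ref{thm:few}. Let $A$ have rows indexed by $E$ and distinct entries $c_1<\dots<c_q$. We may assume $q\geq2$. An \emph{$m$-triangle} is a square submatrix, with its rows and columns taken in some order, whose diagonal entries are at most $c_m$ and whose entries above the diagonal exceed $c_m$. A $1$-triangle is nonsingular.

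\begin{proposition}\label{prop:dilworth}
Suppose that $q=2$ and that every $1$-triangle has size at most $\sigma$. Then the columns of $A$ lie in $L(\mu)$ for a real-valued valuated matroid $\mu$ of rank less than $2^{\sigma+1}$.
\end{proposition}

\begin{proof}
After subtracting $c_1$ from all entries, the columns are $\lambda\one_{F_1},\dots,\lambda\one_{F_n}$ with $\lambda>0$. Let $\Lambda$ consist of $\emptyset$, $E$, and all intersections of the $F_j$. Let $\emptyset=G_0\subsetneq\dots\subsetneq G_h=E$ be a longest chain in $\Lambda$. For $0<i<h$, choose a row in $G_{i+1}\setminus G_i$ and a set $F_j$ that contains $G_i$ but not this row. These rows and columns form a $1$-triangle, so $h\leq\sigma+1$.

For $X\subseteq E$, let $\overline X$ be the smallest member of $\Lambda$ containing $X$, and let $c(X)$ be the greatest length of a chain in $\Lambda$ from $\overline X$ to $E$. Following Dilworth, put $f(X)=2^h-2^{c(X)}$. This function is monotone and $f(\emptyset)=0$. It is also submodular. Indeed, if $\overline X\subseteq\overline Y$, then $f(X\cup Y)=f(Y)$ and $f(X\cap Y)\leq f(X)$. If $\overline X$ and $\overline Y$ are incomparable, then $c(X\cap Y)$ exceeds both $c(X)$ and $c(Y)$, so $2^{c(X\cap Y)}\geq 2^{c(X)}+2^{c(Y)}$. Hence
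$$\rho(X)=\min_{Y\subseteq X}\bigl(f(Y)+|X\setminus Y|\bigr)$$
is the rank function of a matroid $M$ \cite[Section~11.1]{Oxley}, of rank $k<2^h$. If $F\in\Lambda$, $Y\subseteq F$ and $i\notin F$, then $f(Y+i)>f(Y)$. It follows that $\rho(F+i)>\rho(F)$. So every member of $\Lambda$ is a flat, and in particular $M$ has no loops.

Define $\mu(B)=-\lambda\rho(B)$ for $|B|=k$. This is a valuated matroid by Lemma~\ref{lem:ultra}, with $u(i,j)=\lambda\,[i\text{ and }j\text{ are parallel in }M/S]$. Let $y=\lambda\one_F$ with $F$ a flat. Let $|C|=k+1$, and let $U$ be the union of the circuits of $M$ inside $C$, so that $|U|\geq2$. Up to a constant,
$$\mu(C-i)+y_i=\lambda\,[i\notin U]+\lambda\,[i\in F].$$
If $U\subseteq F$, the minimum is attained on all of $U$. Otherwise it is attained on $U\setminus F$, and this set has at least two elements because no circuit has exactly one element outside a flat. Thus $y\in L(\mu)$.
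\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $\sigma_m$ be the largest size of an $m$-triangle in $A$. Then $\sigma_1\leq r$, which settles the case $q=2$.

Consider an $m$-triangle with $m>1$. At most $\sigma_{m-1}$ of its diagonal entries are smaller than $c_m$. Among the other indices, color a pair $i<j$ red if the entry in position $(j,i)$ is at least $c_m$, and blue otherwise. A red clique gives a nonsingular submatrix. A blue clique $i_1<\dots<i_l$ gives an $(m-1)$-triangle with rows $i_2,\dots,i_l$ and columns $i_1,\dots,i_{l-1}$. Thus
$$\sigma_m<\sigma_{m-1}+R(r+1,\sigma_{m-1}+2),$$
where $R$ is the Ramsey number. So every $\sigma_m$ is bounded in terms of $r$ and $q$.

For $1\le m<q$, form $A_m$ from $A$ by replacing the entries that are at most $c_m$ with $c_m$ and the others with $c_q$. Then $A=A_1\oplus\dots\oplus A_{q-1}$, and Proposition~\ref{prop:dilworth} applies to $A_m$ with $\sigma=\sigma_m$.

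It remains to combine the resulting spaces. Let $\mu$ and $\nu$ be real-valued of ranks $k$ and $l$. We may assume $k+l\leq|E|$, since the matroidal rank never exceeds $|E|$. The function
$$\omega(B)=\min\{\mu(I)+\nu(J):B=I\sqcup J\}$$
is a real-valued valuated matroid of rank $k+l$. This is the dual of the formula for stable intersection \cite[Proposition~3.1]{Speyer}. Given $y\in L(\mu)$ and $|C|=k+l+1$, minimize $\mu(I)+\nu(J)+y_i$ over all partitions $C=I\sqcup J\sqcup\{i\}$. The condition defining $L(\mu)$, applied to $I+i$, yields a second minimizer with a different $i$. So $L(\omega)$ contains $L(\mu)$, and likewise $L(\nu)$. Since $L(\omega)$ is closed under $\oplus$, the matroidal rank of $A$ is less than $\sum_{m<q}2^{\sigma_m+1}$.
\end{proof}

\section{The rank $4$ case}\label{sec:four}

We now prove Theorem~\ref{thm:main}. The matrix will be built from a rooted tree, which carries a configuration of points and blocks along each path from the root. The rows lie in a space of rank $4$ as soon as each path separately is consistent with plane geometry. Different branches may contradict each other, and these contradictions drive up the rank of any space containing the columns.

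In a rooted tree, write $v\leq w$ if $v$ lies on the path from the root to $w$. Let $P_w$ be the set of edges of this path, and let $v\wedge w$ be the last common ancestor of $v$ and $w$.

\begin{definition}\label{def:marked}
A \emph{marked tree} $T$ consists of a finite rooted tree, a finite set $H$ of \emph{points}, a set $W$ of \emph{marked} nodes, and a \emph{block} $F_w\subseteq H$ for each $w\in W$. We require that every marked node has exactly one child, and that
\begin{equation}\label{eq:linear}
|F_v\cap F_w|\leq 1\qquad\text{for all marked nodes }v<w.
\end{equation}
The matrix $A(T)$ has a row for each pair $(\ell,h)$ of a leaf and a point, a column for each $w\in W$, and entries
$$A(T)_{(\ell,h),w}=-2\,|P_w\setminus P_\ell|+[w\leq\ell\text{ and }h\in F_w].$$
\end{definition}

Theorem~\ref{thm:main} is the combination of the next two propositions.

\begin{proposition}\label{prop:rows}
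If $T$ is a marked tree with at least four marked nodes, then the rows of $A(T)$ lie in a tropical linear space of rank $4$.
\end{proposition}

\begin{proposition}\label{prop:columns}
For every $k\geq1$ there is a marked tree $T$, with at least four marked nodes, such that $A(T)$ has matroidal rank greater than $k$.
\end{proposition}

For a set $B$ of four marked nodes, put $\chi(B)=1$ if $B$ is a chain $w_1<w_2<w_3<w_4$ with $F_{w_1}\cap F_{w_2}\cap F_{w_3}\neq\emptyset$, and $\chi(B)=0$ otherwise. Proposition~\ref{prop:rows} rests on the following lemma, which is proved at the end of the section. It perturbs the subtree weights studied by Pachter and Speyer \cite{PachterSpeyer}.

\begin{lemma}\label{lem:valuated}
For every marked tree with at least four marked nodes,
$$\mu(B)=-2\,\Bigl|\bigcup_{w\in B}P_w\Bigr|+\chi(B)$$
is a valuated matroid of rank $4$ on the marked nodes.
\end{lemma}

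\begin{proof}[Proof of Proposition~\ref{prop:rows}]
Let $\mu$ be the valuated matroid on $W$ given by Lemma~\ref{lem:valuated}, and fix a row $(\ell,h)$. Attach a path of four new nodes below $\ell$, and mark the first three of them, each with the block $\{h\}$. Call this set of three nodes $J$. The result is again a marked tree, so the same formula extends $\mu$ to a valuated matroid on $W\cup J$. For $w\in W$,
$$\mu(J+w)=-2(|P_\ell|+3)+A(T)_{(\ell,h),w}.$$
Let $C\subseteq W$ have five elements, and let $i\in C$ minimize $\mu(C-i)+\mu(J+i)$. Applying \eqref{eq:exchange} to $B=C-i$ and $B'=J+i$ gives a second minimizer $j\in C-i$. So the row lies in $L(\mu)\subseteq\R^W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:columns}]
Fix a prime $p>k(k+1)$. A \emph{pool} is a copy of the set $\{0,\dots,k\}\times\F_p$. Its \emph{lines} are the $p^2$ sequences $(h_0,\dots,h_k)$ with $h_\alpha=(\alpha,c\alpha+d)$, where $c,d\in\F_p$. Two different lines share at most one point.

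We define marked trees $T_0,T_1,\dots$ recursively. The tree $T_0$ is a single unmarked node and has no points. To build $T_j$, take a new pool, which we call the pool of $T_j$. A \emph{gadget} for its line $(h_0,\dots,h_k)$ is the following tree:
\begin{itemize}
\item the root is unmarked and has $k+1$ marked children $w_0,\dots,w_k$;
\item the block of $w_\alpha$ is $\{h_0,\dots,h_{\alpha-1}\}$, which is empty for $\alpha=0$;
\item the only child of $w_\alpha$ is the root of a new copy of $T_{j-1}$, whose points are new and are used nowhere else.
\end{itemize}
Start with a single node and perform $p^2$ rounds, one for each line. In each round, make every current leaf the root of a new gadget for that line. The result is $T_j$. A path from the root to a leaf meets one block in the pool of $T_j$ for each line, and this block is contained in that line. All other blocks belong to copies of $T_{j-1}$ with disjoint sets of points. So \eqref{eq:linear} holds by induction.

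Let $T=T_{k+1}$, which has more than four marked nodes. Suppose that the columns of $A(T)$ lie in $L(\nu)$, where $\nu$ has rank at most $k$. For a node $v$ and a set of points $F$, define the sets of rows
$$X_{v,F}=\{(\ell,h):\ell\geq v,\ h\in F\},\qquad X_v=X_{v,H}.$$
Here $\ell$ always ranges over the leaves of the whole tree $T$. Let $x^v$ be the vector with coordinates $x^v_{(\ell,h)}=-2|P_v\setminus P_\ell|$, and let $\rk_v$ be the rank function of the initial matroid of $\nu$ at $x^v$.

If $v\leq w$, then $x^w\leq x^v$, and both vectors vanish on $X_w$. By Lemma~\ref{lem:quotient},
\begin{equation}\label{eq:treemono}
\rk_w-\rk_v\ \text{ is monotone on the subsets of }X_w\qquad(v\leq w).
\end{equation}
The column of a marked node $w$ is $x^w$ plus the indicator vector of $X_{w,F_w}$. By Lemma~\ref{lem:flat},
\begin{equation}\label{eq:treeflat}
\rk_w(X_{v,F_w+h})>\rk_w(X_{v,F_w})\qquad(v\geq w,\ h\notin F_w).
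\end{equation}

\emph{Claim.} Every copy of $T_j$ used in the construction of $T$ contains a node $v$ with
$$\rk_v(X_v)\geq\rk_o(X_v)+j,$$
where $o$ is the root of the copy.

For $j=k+1$ this gives $\rk_v(X_v)>k$, which is the desired contradiction. We prove the claim by induction on $j$. For $j=0$ take $v=o$.

Let $j\geq1$. For a node $v$ of the copy, put
$$\Phi(v)=\sum_h\rk_o(X_{v,\{h\}}),$$
where $h$ runs over the pool of the copy. Each summand can only decrease as $v$ moves away from the root, and $0\leq\Phi\leq k(k+1)p<p^2$. If every gadget of the $p^2$ rounds had a leaf at which $\Phi$ is smaller than at its root, then by following such leaves we would decrease $\Phi$ at least $p^2$ times. Hence there is a gadget on which $\Phi$ is constant. Let $u$ be its root and $(h_0,\dots,h_k)$ its line. For each node $v$ of this gadget and each point $h$ of the pool, the nested sets $X_{v,\{h\}}\subseteq X_{u,\{h\}}$ have the same rank, and so the same closure, with respect to $\rk_o$. Consequently
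\begin{equation}\label{eq:stable}
\rk_o(X_{v,F})=\rk_o(X_{u,F})\qquad\text{for every subset $F$ of the pool.}
\end{equation}

The $k+2$ numbers $\rk_o(X_{u,\{h_0,\dots,h_{\alpha-1}\}})$, for $0\leq\alpha\leq k+1$, form a nondecreasing sequence in $\{0,\dots,k\}$, so two consecutive ones agree. Thus there is an $\alpha\leq k$ such that, with $w=w_\alpha$ and $h=h_\alpha$,
\begin{equation}\label{eq:tie}
\rk_o(X_{u,F_w+h})=\rk_o(X_{u,F_w}).
\end{equation}
Let $o'$ be the child of $w$. By induction and \eqref{eq:treemono}, the copy of $T_{j-1}$ that hangs from $w$ in this gadget contains a node $v$ with
$$\rk_v(X_v)\geq\rk_{o'}(X_v)+j-1\geq\rk_w(X_v)+j-1.$$
The function $\delta=\rk_w-\rk_o$ is monotone and nonnegative on the subsets of $X_w$. By \eqref{eq:treeflat}, \eqref{eq:stable} and \eqref{eq:tie},
$$\delta(X_v)\geq\delta(X_{v,F_w+h})>\delta(X_{v,F_w})\geq0.$$
So $\rk_w(X_v)\geq\rk_o(X_v)+1$, and the claim follows.
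\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:valuated}]
We use Lemma~\ref{lem:ultra}. Fix two marked nodes $a$ and $b$, and let $Y=P_a\cup P_b$. For two further marked nodes $i$ and $j$,
$$\mu(\{a,b,i,j\})=-2|Y|-2|P_i\setminus Y|-2|P_j\setminus Y|+u(i,j),$$
where
$$u(i,j)=2\,|P_{i\wedge j}\setminus Y|+\chi(\{a,b,i,j\})\geq0.$$
We must show that $u$ is ultrametric. Note that $\varphi(i\wedge j)$ is ultrametric for any function $\varphi$ on the nodes that is nondecreasing away from the root. If $a$ and $b$ are incomparable, then the term $\chi$ vanishes and we are done.

So let $a<b$, whence $Y=P_b$. Call a marked node $i\notin\{a,b\}$ \emph{early} if $i<b$, \emph{late} if $i>b$, and \emph{lateral} if it is incomparable with $b$. Consider three such nodes.

\emph{Case 1.} At least one of them is lateral. The term $\chi$ vanishes on every pair containing a lateral node, so we are done if all three are lateral. If $i$ is lateral and $j$ is not, then $i\wedge j\leq b$, and so $u(i,j)=0$. Hence in the remaining situations two of the three values of $u$ are $0$.

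\emph{Case 2.} All three are late. Let $i$ and $j$ be late and $v=i\wedge j$. Since marked nodes have only one child, $v>b$, and $v$ is marked exactly when $i$ and $j$ are comparable. Thus $u(i,j)=\varphi(v)$, where
$$\varphi(v)=2\,|P_v\setminus P_b|+[v\text{ is marked and }F_a\cap F_b\cap F_v\neq\emptyset].$$
On the nodes $v>b$ this function increases away from the root, as required. We also see that $u(i,j)\geq2$ for late $i$ and $j$.

\emph{Case 3.} None is lateral and at least one is early. Give an early node $i$ the label $F_a\cap F_i$, and give every late node the label $F_a\cap F_b$. By \eqref{eq:linear}, each label has at most one element. If $i$ is early and $j$ is early or late, then $\{a,b,i,j\}$ is a chain. Its first three members are $a,i,j$ in some order when $j$ is early, and $a,i,b$ in some order when $j$ is late. In both situations
$$u(i,j)=[i\text{ and }j\text{ have the same nonempty label}].$$
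If two of the three nodes are late, then their value is at least $2$, while the other two values are equal and at most $1$. Otherwise all three values are given by the last formula, and if two of them are $1$, so is the third.
\end{proof}

\section{The rank $r$ case}\label{sec:r}

In this section we prove Theorem~\ref{thm:growth}. The tree is replaced by a path, which we think of as time, and then by a product of $s$ paths.

Fix $D\geq1$ and let $\Omega=\{0,\dots,2^D-1\}$. All intervals below are intervals of integers. Write $a\in\Omega$ as $2^{m_1}+\dots+2^{m_l}$ with $m_1>\dots>m_l$, and cut $[0,a-1]$, from left to right, into intervals of sizes $2^{m_1},\dots,2^{m_l}$. We call these the \emph{pieces} of $a$. For instance, the pieces of $7$ are $[0,3]$, $[4,5]$ and $[6,6]$. Let
$$Q=\{(a,I):a\in\Omega,\ I\text{ a piece of }a\},\qquad |Q|=D\,2^{D-1}.$$
For $p=(a,I)$ put $a(p)=a$, and let $b(p)$ and $e(p)$ be the first and last elements of $I$. Write $p\prec q$ if $a(p)=a(q)$ and $e(p)<b(q)$.

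We apply $b$ and $e$ to elements of $Q^s$ coordinatewise. For $p,q\in Q^s$, write $p\prec q$ if $p\neq q$ and $p_c\prec q_c$ at the first coordinate $c$ where they differ. For $z\in\Omega^s$ let
$$S_z=\{p\in Q^s:b(p)\leq z\}.$$
In inductions we allow $s=0$. Then $Q^s$ and $\Omega^s$ have one element each, and the relation $\prec$ is empty.

\begin{definition}
The matrix $A^{s,D}$ has rows and columns indexed by $Q^s$, and entries
\begin{equation}\label{eq:matrix}
A^{s,D}_{pq}=[p\prec q]\ \oplus\ \bigoplus_{c=1}^s\bigl(2e(q_c)-2b(p_c)+1\bigr).
\end{equation}
\end{definition}

Thus the entry is $[p\prec q]$ if $b(p)\leq e(q)$, and it is at most $-1$ otherwise.

\begin{example}\label{ex:four}
Let $s=1$ and $D\geq3$. Then $A^{1,D}$ contains the submatrix
$$\begin{array}{c|cccc}
&(6,[4,5])&(7,[4,5])&(7,[6,6])&(5,[4,4])\\\hline
(7,[0,3])&0&1&1&0\\
(7,[4,5])&0&0&1&0\\
(4,[0,3])&0&0&0&0\\
(7,[6,6])&-1&-1&0&-3
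\end{array}$$
in which the identity is the only optimal permutation. By the next proposition, $A^{1,D}$ has tropical rank exactly $4$.
\end{example}

\begin{proposition}\label{prop:troprank}
The tropical rank of $A^{s,D}$ is at most $3s+1$.
\end{proposition}

\begin{proposition}\label{prop:system}
Suppose that for each $z\in\Omega^s$ we are given a matroid on $S_z$, with rank function $r_z$, such that:
\begin{enumerate}
\item[(a)] if $z\leq z'$, then $r_z-r_{z'}$ is monotone on the subsets of $S_z$;
\item[(b)] if $q\in Q^s$, $z=e(q)$ and $Z=\{p\in S_z:p\prec q\}$, then $r_z(Z+q)>r_z(Z)$.
\end{enumerate}
Then the average of $r_z(S_z)$ over $z\in\Omega^s$ is at least $(D/4)^s$.
\end{proposition}

We first deduce the theorem from these two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The matrix $A^{s,D}$ has the stated size, and Proposition~\ref{prop:troprank} bounds its tropical rank. Suppose that its columns lie in $L(\mu)$. For $z\in\Omega^s$, define $x^z\in\R^{Q^s}$ by
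$$x^z_p=0\ \oplus\ \bigoplus_{c=1}^s\bigl(2z_c-2b(p_c)+1\bigr),$$
and let $r_z$ be the restriction of $\rk_{x^z}$ to $S_z$. If $z\leq z'$, then $x^z\leq x^{z'}$, and both vectors vanish on $S_z$. So (a) holds by Lemma~\ref{lem:quotient}. With $q$, $z$ and $Z$ as in (b), the column indexed by $q$ is $x^z+\one_Z$, and $q\in S_z\setminus Z$. So (b) holds by Lemma~\ref{lem:flat}. The rank of $\mu$ is at least every $r_z(S_z)$, hence at least $(D/4)^s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:troprank}]
Let $(a_{ij})$ be a nonsingular submatrix with rows $p^i$ and columns $q^j$, numbered so that the identity is the optimal permutation. Then
\begin{equation}\label{eq:swap}
a_{ij}+a_{ji}>a_{ii}+a_{jj}\qquad(i\neq j).
\end{equation}
A negative diagonal entry is equal to the $c$th term $2e(q_c)-2b(p_c)+1$ of \eqref{eq:matrix} for some $c$. This term is a function of the row plus a function of the column, and it is an upper bound for every entry. By \eqref{eq:swap}, two diagonal entries cannot use the same $c$. So at most $s$ diagonal entries are negative. Delete their rows and columns. There remains an $m\times m$ matrix whose only optimal permutation is the identity, and we must show $m\leq2s+1$.

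All entries are at most $1$, and the diagonal entries are now nonnegative. By \eqref{eq:swap}, no entry is negative. Hence $a_{ij}=[p^i\prec q^j]$ and $b(p^i)\leq e(q^j)$ for all $i,j$. If $a_{ii}=1$ for some $i$, then \eqref{eq:swap} gives $a_{ij}=a_{ji}=1$ and $a_{jj}=0$ for all $j\neq i$; we number this index first. On the indices with diagonal entry $0$, draw an arc from $i$ to $j\neq i$ when $a_{ij}=0$. A directed cycle would give a second optimal permutation, so we can number these indices with all arcs pointing backwards. Letting $z$ be the coordinatewise maximum of the $b(p^i)$, we now have
\begin{equation}\label{eq:stair}
\begin{gathered}
p^i\prec q^j\ \text{ for }i<j,\qquad p^i\not\prec q^i\ \text{ for }i>1,\\
b(p^i)\leq z\leq e(q^i)\ \text{ for all }i.
\end{gathered}
\end{equation}

We show by induction on $s$ that \eqref{eq:stair} implies $m\leq 2s+1$. For $s=0$ the relation $\prec$ is empty, so $m\leq1$. Let $s\geq1$ and $m\geq3$. The relation $p\prec q$ implies $a(p_1)=a(q_1)$. For $1<i<m$ we have $p^i\prec q^m$, $p^1\prec q^m$ and $p^1\prec q^i$, so $a(p^i_1)$ and $a(q^i_1)$ both equal $a:=a(p^1_1)$. The piece of $p^i_1$ is not to the left of the piece of $q^i_1$, because $p^i\not\prec q^i$. It is not to the right, because $b(p^i_1)\leq z_1\leq e(q^i_1)$. So both are the piece of $a$ that contains $z_1$. Thus all $p^i$ and $q^i$ with $1<i<m$ have the same first coordinate. Removing it leaves $m-2$ pairs in $Q^{s-1}$ that satisfy \eqref{eq:stair}, and so $m-2\leq 2s-1$.
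\end{proof}

Proposition~\ref{prop:system} is obtained by iterating a weighted form of its case $s=1$. The proof of this weighted form comes last.

\begin{lemma}\label{lem:time}
Let $\kappa\geq0$. Suppose that for each $\tau\in\Omega$ we are given a monotone real function $\rho_\tau$ on the subsets of $S_\tau\subseteq Q$, with $\rho_\tau(\emptyset)=0$, such that:
\begin{enumerate}
\item[(i)] if $\tau\leq\tau'$, then $\rho_\tau-\rho_{\tau'}$ is monotone on the subsets of $S_\tau$;
\item[(ii)] if $q\in Q$, $\tau=e(q)$ and $Y=\{p\in Q:p\prec q\}$, then $\rho_\tau(Y+q)\geq\rho_\tau(Y)+\kappa$.
\end{enumerate}
Then the average of $\rho_\tau(S_\tau)$ over $\tau\in\Omega$ is at least $\kappa D/4$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
We use induction on $s$. For $s=0$, condition (b) says that the only element is not a loop. Let $s\geq1$, and write the elements of $\Omega^s$ as $(\tau,z)$ with $z\in\Omega^{s-1}$, so that $S_{(\tau,z)}=S_\tau\times S_z$. For $X\subseteq S_\tau$, let $\rho_\tau(X)$ be the average over $z$ of $r_{(\tau,z)}(X\times S_z)$. These functions are monotone, vanish on $\emptyset$, and satisfy (i) by (a). By Lemma~\ref{lem:time}, it suffices to check (ii) with $\kappa=(D/4)^{s-1}$.

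Fix $q$, $\tau$ and $Y$ as in (ii). For $z\in\Omega^{s-1}$ and $X\subseteq S_z$, put
$$r'_z(X)=r_{(\tau,z)}\bigl((\{q\}\times X)\cup(Y\times S_z)\bigr)-r_{(\tau,z)}(Y\times S_z).$$
This is the rank function of a minor of the given matroid. We claim that the functions $r'_z$ satisfy (a) and (b) for $s-1$.

For (a), let $z\leq z'$, $X\subseteq S_z$ and $i\in S_z\setminus X$. The number $r'_z(X+i)-r'_z(X)$ is the increase of $r_{(\tau,z)}$ when $(q,i)$ is added to $(\{q\}\times X)\cup(Y\times S_z)$. By (a) for $s$, this increase does not grow if we replace $r_{(\tau,z)}$ with $r_{(\tau,z')}$. By submodularity, it does not grow if we then enlarge $Y\times S_z$ to $Y\times S_{z'}$. The result is $r'_{z'}(X+i)-r'_{z'}(X)$.

For (b), let $q'\in Q^{s-1}$, $z=e(q')$ and $Z'=\{p'\in S_z:p'\prec q'\}$. Then
$$\{p\in S_{(\tau,z)}:p\prec(q,q')\}=(\{q\}\times Z')\cup(Y\times S_z),$$
so condition (b) for $(q,q')$ says that $r'_z(Z'+q')>r'_z(Z')$.

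By induction, the average of $r'_z(S_z)$ is at least $(D/4)^{s-1}$. This average is $\rho_\tau(Y+q)-\rho_\tau(Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Call an interval \emph{dyadic} if it is obtained from $\Omega$ by repeated halving. For a dyadic interval $U=[b,e]$ and $a\in U$, let $R(a,U)$ be the set of all $(a,I)\in Q$ with $I\subseteq[0,b-1]$. Define
$$\beta(U)=\rho_e(S_b),\qquad\gamma(U)=\min_{a\in U}\rho_e(R(a,U)).$$
Since $R(a,U)\subseteq S_b$, we have $0\leq\gamma(U)\leq\beta(U)$.

Suppose $|U|\geq2$, and let $U_0=[b,m]$ and $U_1=[m+1,e]$ be its halves. Put $\eta=\rho_m(S_b)-\rho_e(S_b)$. This is the rank that $S_b$ loses during $U_1$. By (i),
\begin{equation}\label{eq:loss}
0\leq\rho_m(X)-\rho_e(X)\leq\eta\qquad\text{for all }X\subseteq S_b.
\end{equation}
We have $R(a,U_0)=R(a,U)$ for $a\in U_0$, and $S_b\subseteq S_{m+1}$. Hence
$$\beta(U_0)=\beta(U)+\eta,\qquad\gamma(U_0)\geq\gamma(U),\qquad\beta(U_1)\geq\beta(U).$$
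Now let $a\in U_1$. Then $U_0$ is a piece of $a$. The element $q=(a,U_0)$ lies in $S_b$ and satisfies $e(q)=m$. Moreover $\{p:p\prec q\}=R(a,U)$ and $R(a,U_1)=R(a,U)+q$. By \eqref{eq:loss} and (ii),
\begin{align*}
\rho_e(R(a,U_1))&\geq\rho_m(R(a,U)+q)-\eta\\
&\geq\rho_m(R(a,U))+\kappa-\eta\ \geq\ \gamma(U)+\kappa-\eta.
\end{align*}
So $\gamma(U_1)\geq\gamma(U)+\kappa-\eta$.

When the four relations are added, $\eta$ cancels. The average of $\beta+\gamma$ over the two halves of $U$ therefore exceeds its value on $U$ by at least $\kappa/2$. After $D$ halvings, the average of $\beta+\gamma$ over the singletons $\{\tau\}$ is at least $\kappa D/2$. Finally, $\beta(\{\tau\})+\gamma(\{\tau\})\leq2\rho_\tau(S_\tau)$.
\end{proof}

\begin{remark}
For $A^{1,D}$ the bound $D/4$ has the right order of magnitude. For $p=(a,I)$ and $q=(a',I')$, the number $a-a'+\frac12[\,|I|\leq|I'|\,]$ vanishes exactly when $p\prec q$. Hence the matrix with entries
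$$a-a'+\tfrac12\bigl[\,|I|\leq|I'|\,\bigr]+t+t^{2e(q)-2b(p)+1}$$
is a lift of $A^{1,D}$. Pieces have only $D$ different sizes, so this lift has rank at most $D+4$. The matroidal rank and the Kapranov rank of $A^{1,D}$ are thus both of order $\log n$.
\end{remark}

\end{document}
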